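\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimh}{\dim_{\mathrm{hyp}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ent}{ent}

\begin{document}


\title[Stable families of Julia sets]{Subharmonicity of Hausdorff dimension in stable families of Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a stable holomorphic family of polynomials in which no critical orbit falls into a Siegel disk. We prove that the Hausdorff dimension of the Julia set is the maximum of the hyperbolic dimension and a constant. It is therefore subharmonic and its reciprocal is inf-harmonic, two properties that Ransford and Younsi have shown to fail for general holomorphic motions. No expansion is assumed, and parabolic, Cremer and Siegel cycles are allowed. The same formula holds for rational maps, under a condition at one boundary point of each relevant Fatou component.
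\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $\mD$ is the open unit disk, $\hC$ is the Riemann sphere, $D(x,r)$ is the disk with center $x$ and radius $r$, and $|A|$ is the area of $A$.

\begin{definition}
A \emph{holomorphic motion} of $A\subset\hC$ is a family of injections $h_\lambda:A\to\hC$ $(\lambda\in\mD)$, holomorphic in $\lambda$, with $h_0$ the identity. A holomorphic family $(f_\lambda)_{\lambda\in\mD}$ of rational maps of fixed degree at least two, with Julia sets $J_\lambda$, is \emph{stable} if there is a holomorphic motion of $J_0$ such that $h_\lambda(J_0)=J_\lambda$ and $h_\lambda\circ f_0=f_\lambda\circ h_\lambda$ on $J_0$.
\end{definition}

\begin{definition}
A function on $\mD$ is \emph{inf-harmonic} if it is the pointwise infimum of a family of positive harmonic functions.
\end{definition}

Holomorphic motions were invented by Ma\~n\'e, Sad and Sullivan \cite{MSS} to study stable families. The link with inf-harmonic functions is the following result \cite{Ra}, in which $\dimH$ denotes Hausdorff dimension.

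\begin{theorem}[Ransford]\label{T:Ra}
If every $f_\lambda$ is hyperbolic, then $\lambda\mapsto1/\dimH(J_\lambda)$ is inf-harmonic.
\end{theorem}

Fuhrer, Ransford and Younsi \cite{FRY} proved the analogous statement for the packing and upper Minkowski dimensions under an arbitrary holomorphic motion. For Hausdorff dimension, Ransford and Younsi \cite{RY} have now found a motion of a Cantor set along which the dimension is not even subharmonic. Their example is not dynamical, so it leaves open the case from which the problem arose, namely that of Julia sets in stable families.

The \emph{hyperbolic dimension} $\dimh(f)$ is the supremum of the Hausdorff dimensions of the compact invariant sets on which $f$ is expanding. Theorem~\ref{T:Ra} persists whenever $\dimH(J_\lambda)=\dimh(f_\lambda)$. This equality is known for geometrically finite maps \cite{Mc3}, under conditions of weak hyperbolicity \cite{GS,RS}, and for Feigenbaum Julia sets of zero area \cite{AL1}, but it is false in general \cite{AL2}. We show that any excess of the Hausdorff dimension over the hyperbolic dimension is rigid.

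\begin{theorem}\label{T:main}
Let $(f_\lambda)$ be a stable family of polynomials, and suppose that no critical orbit of $f_0$ enters a Siegel disk. Then there is a constant $d\in[0,2]$ such that
\begin{equation}\label{eq:main}
\dimH(J_\lambda)=\max\{\dimh(f_\lambda),\,d\}\qquad(\lambda\in\mD).
\end{equation}
Moreover $1/\dimH(J_\lambda)$ is inf-harmonic, and so $\log\dimH(J_\lambda)$ and $\dimH(J_\lambda)$ are subharmonic.
\end{theorem}

This is a special case of a theorem about rational maps. We write $P(f)$ for the closure of the forward orbits of the critical values. A \emph{pullback} of a domain $V$, of \emph{order} $n\ge0$, is a component of $f^{-n}(V)$.

\begin{definition}\label{D:regular}
A repelling periodic point $p$ of $f$ is \emph{nice} if, for some iterate $g$ of $f$, it has arbitrarily small neighborhoods $V$ such that $g^n(\partial V)\cap V=\emptyset$ for all $n\ge1$, and $V$ and all its pullbacks under $g$ are simply connected. A point of the Julia set is \emph{regular} if it is nice or lies outside $P(f)$.
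\end{definition}

For instance, $p$ is nice whenever $f$ is backward stable at $p$ (Lemma~\ref{L:stable}).

\begin{definition}\label{D:admissible}
In a stable family, a Fatou component is \emph{active} unless it is a rotation domain, or is eventually mapped onto a Siegel disk that no critical orbit enters, or is the basin of infinity in a family of polynomials with connected Julia sets. The family is \emph{admissible} if, for every $\lambda$:
\begin{enumerate}[(i)]
\item each periodic active component has a regular boundary point;
\item each active component that is eventually mapped onto a rotation domain has a boundary point outside $P(f_\lambda)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:rational}
The conclusions of Theorem~\ref{T:main} hold for every admissible stable family of rational maps. If in addition $|J_0|=0$, then each $h_\lambda$ has a quasiconformal extension to $\hC$ which has a non-zero complex derivative at all points of $J_0$ outside a set of Hausdorff dimension at most $\dimh(f_0)$.
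\end{theorem}

The proof compares the area of the support of the dilatation with a conformal measure. Several of its ingredients have a history. Differentiability at points of very small density is McMullen's principle of deep points \cite{Mc2}. Nice sets were brought into rational dynamics by Rivera-Letelier \cite{Ri}, see also \cite{Do}, and the puzzles of Section~\ref{S:poly} are of the type introduced by Branner, Hubbard and Yoccoz. The closest precedents for \eqref{eq:main} known to us are the study of hybrid classes of Feigenbaum maps by Avila and Lyubich \cite{AL1}, and that of escaping limit sets under compact deformations of Fuchsian groups by Bishop and Jones \cite{BJ}.

Sections \ref{S:hyp}--\ref{S:hausdorff} prove Theorem~\ref{T:rational}. Theorem~\ref{T:main} is deduced in Section~\ref{S:poly}, and the last section discusses what remains open.

\section{Hyperbolic dimension}\label{S:hyp}

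Let $f$ be a rational map with Julia set $J$, and put $t:=\dimh(f)$. This number is positive and is the same for all iterates of $f$. We need two descriptions of it, due to Denker--Urba\'nski and Przytycki; see \cite[Chapters 11--12]{PU} and \cite[Theorem~2.1]{Mc3}.

First, $t=\sup\ent(\nu)/\chi(\nu)$, where $\nu$ runs over the ergodic invariant probability measures on $J$ with entropy $\ent(\nu)>0$, and $\chi(\nu)$ is the Lyapunov exponent. Ruelle's inequality gives $\chi(\nu)\ge\ent(\nu)/2$.

Second, there is a probability measure $\mu$ on $J$ such that $\mu(f(A))=\int_A\|f'\|^t\,d\mu$ whenever $f$ is injective on the Borel set $A$. Here $\|f'\|$ is the norm of the derivative in the spherical metric. Hence, for all Borel sets $A$,
\begin{equation}\label{eq:conformal}
\mu(f^n(A))\le\int_A\|(f^n)'\|^t\,d\mu .
\end{equation}
We shall often use the fact that, if an open set $V$ meets $J$, then $f^n(V)\supset J$ for all large $n$. In particular $\mu(V)>0$.

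\begin{lemma}\label{L:hyp}
In a stable family with $J_0\ne\hC$, the function $1/\dimh(f_\lambda)$ is inf-harmonic.
\end{lemma}

\begin{proof}
This is the argument of \cite{Ra}. By S\l odkowski's theorem \cite{Sl}, every holomorphic motion extends to one of $\hC$, and this extension consists of quasiconformal maps. After a holomorphic family of M\"obius conjugations, we may therefore assume that $\infty\notin J_\lambda$.

The map $h_\lambda$ carries the ergodic measures $\nu$ of $f_0$ onto those of $f_\lambda$, preserving entropy. The exponent of the image measure is
\[
\chi_\nu(\lambda)=\int\log|f_\lambda'(h_\lambda(z))|\,d\nu(z).
\]
A conjugacy of Julia sets preserves local degrees, so the integrand is harmonic in $\lambda$ for every non-critical $z$. It is also locally uniformly bounded above. If $\ent(\nu)>0$, then $\nu$ has no atoms and $\chi_\nu\ge\ent(\nu)/2$, so $\chi_\nu$ is a positive harmonic function. Finally, $1/\dimh(f_\lambda)=\inf_\nu\chi_\nu(\lambda)/\ent(\nu)$.
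\end{proof}

\section{Extension of the motion}\label{S:extension}

Our first task is to extend $h_\lambda$ so that its dilatation is supported on the preimages of a compact part of the Fatou set $F_0$ of $f_0$.

\begin{proposition}\label{P:extension}
Let $(f_\lambda)$ be a stable family, let $\lambda_1\in\mD$, and let $g$ be an iterate of $f_0$ fixing every periodic Fatou component. There exist compact sets $K_0,K\subset F_0$ and a quasiconformal extension $H$ of $h_{\lambda_1}$ such that:
\begin{enumerate}[\normalfont(i)]
\item $H$ is conformal on an open set containing $F_0\setminus\bigl(K_0\cup\bigcup_{n\ge0}g^{-n}(K)\bigr)$;
\item $K$ meets only active components, and contains no attracting periodic point.
\end{enumerate}
\end{proposition}

We use the standard properties of stable families; see \cite{MSS} and \cite[Chapter~4]{Mc1}. Each Fatou component $U$ of $f_0$ continues to a component $U_\lambda$ of $f_\lambda$. The type of a periodic component and the multiplicity of a parabolic point do not depend on $\lambda$, and critical points neither enter nor leave $U_\lambda$.

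\begin{proof}
Let $g_\lambda$ be the corresponding iterate of $f_\lambda$. Fix $\varrho\in(|\lambda_1|,1)$, and consider only $|\lambda|\le\varrho$. Every Fatou component is eventually mapped onto one of finitely many fixed components $U$, which we treat in turn. In each case except the first, we construct an open set $T_\lambda\subset U_\lambda$ with $g_\lambda(T_\lambda)\subset T_\lambda$, which moves holomorphically by conformal maps, and an open set $T'_\lambda\subset g_\lambda^{-1}(T_\lambda)\setminus T_\lambda$.

\emph{Active attracting basins.} Take a small disk $O$ about the fixed point with $g(\overline O)\subset O$. Put $\overline O$ into $K_0$, and $g^{-1}(\overline O)\setminus O$ into $K$.

\emph{The inactive basin of infinity.} Take $T_\lambda:=U_\lambda$, moving by the B\"ottcher coordinates, and $T'_\lambda:=\emptyset$.

\emph{Parabolic basins.} Since the multiplicity is constant, there are Fatou coordinates $\Phi_\lambda$ on the basin of $U_\lambda$, holomorphic in $\lambda$, with $\Phi_\lambda\circ g_\lambda=\Phi_\lambda+1$. On a fixed right half-plane, $\Phi_\lambda$ has an inverse branch $\Psi_\lambda$ whose image is a petal. The critical orbits in the basin start from uniformly bounded values of $\Phi_\lambda$, and enter this petal in uniformly bounded time. Put
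\[
\Pi_M:=\{\operatorname{Re}\zeta>M\}\cup\{|\operatorname{Im}\zeta|>M\}.
\]
If $M$ is large, then $\Phi_\lambda$ maps no critical value of $g_\lambda$ into $\Pi_{M-2}$. The equation $g_\lambda(\Psi_\lambda(\zeta))=\Psi_\lambda(\zeta+1)$ therefore continues $\Psi_\lambda$ to $\Pi_{M-2}$, holomorphically in $\lambda$, with $\Phi_\lambda\circ\Psi_\lambda$ the identity. Set
\[
T_\lambda:=\Psi_\lambda(\Pi_M),\qquad T_\lambda':=g_\lambda^{-1}(T_\lambda)\setminus\Psi_\lambda(\Pi_M-1),
\]
and move $T_0$ by $\Psi_\lambda\circ\Phi_0$. For $M$ large, any point of a critical orbit at which $\Phi_\lambda\in\Pi_M-1$ already lies in the petal. Thus $T'_\lambda$ meets no critical orbit. An orbit in the basin that starts outside $T_0$ enters it either from $T_0'$ or from the compact set $\Psi_0([M-1,M]\times[-M,M])$. We put the latter set into $K$.

\emph{Rotation domains.} We follow an argument of Sullivan, see \cite{Za}. Normalize so that $0,1,\infty\in J_\lambda$. By S\l odkowski's theorem there is a holomorphic function $z(\lambda)\in U_\lambda$, which in the Siegel case avoids the center. The points $g_\lambda^n(z(\lambda))$ are distinct, so by the $\lambda$-lemma the invariant circle through $z(\lambda)$ moves holomorphically, and the rotation number is constant. Let
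\[
\phi_\lambda:\{a(\lambda)<|w|<b(\lambda)\}\to U_\lambda
\]
be the linearizing map with $\phi_\lambda(1)=z(\lambda)$, where $a=0$ and the center is omitted in the Siegel case. Extend the motion of the Julia set and this circle to a motion $H_\lambda$ of $\hC$. It shows that $a$ and $b$ are continuous. The maps $\phi_\lambda$ omit $0,1,\infty$, and their Laurent coefficients, being integrals over the unit circle, are holomorphic in $\lambda$. Hence $\phi_\lambda(w)$ is jointly holomorphic.

Choose $z_j\in U$ with $|\phi_0^{-1}(z_j)|\to b(0)$. The holomorphic functions $\phi_\lambda^{-1}(H_\lambda(z_j))$ are locally bounded, and their moduli tend to $b(\lambda)$. A subsequence thus converges to a holomorphic function $\beta$ with $|\beta|=b$. The collar
\[
\{\phi_\lambda(\beta(\lambda)u):1-\varepsilon<|u|<1\}
\]
is invariant, and moves by conformal maps if we keep $u$ fixed. For small $\varepsilon$ it meets no critical orbit. Let $T_\lambda$ be this collar, together with a similar one at the inner boundary in the case of a Herman ring. For a Siegel disk that no critical orbit enters, let $T_\lambda$ instead be the whole disk, using all $|u|<1$. Set $T'_\lambda:=g_\lambda^{-1}(T_\lambda)\setminus T_\lambda$. Put $U\setminus T_0$ into $K_0$, and $g^{-1}(U\setminus T_0)\setminus U$ into $K$.

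\emph{Pulling back.} In the last two cases, $T_\lambda$ contains no critical value. So, if $y(\lambda)\in T_\lambda$ follows the motion, then the solutions of $g_\lambda(z)=y(\lambda)$ are pairwise distinct holomorphic functions of $\lambda$. One of them is given by $\Psi_\lambda$ or $\phi_\lambda$, and the others lie in $T'_\lambda$. As $T'_\lambda$ meets no critical orbit, the same reasoning lifts the motion to each set $g_\lambda^{-n}(T'_\lambda)$, again by conformal maps. These sets are pairwise disjoint and disjoint from $T_\lambda$, since their points first enter $T_\lambda$ at time $n+1$.

We have now extended $h_\lambda$, for $|\lambda|<\varrho$, to the union of all the sets $T_0$ and $g^{-n}(T'_0)$. Extend it to $\hC$ by S\l odkowski's theorem, and take $\lambda=\lambda_1$. Properties (i) and (ii) hold by construction.
\end{proof}

\section{Regular points}\label{S:regular}

In this section and the next, $g$ is a rational map with Julia set $J$, and $t$ and $\mu$ are as in Section~\ref{S:hyp}. We consider finitely many regular points. Passing to an iterate, we assume that the nice ones among them are fixed by $g$ and satisfy Definition~\ref{D:regular} for $g$ itself. We choose the coordinate so that $\infty$ belongs to a repelling cycle containing none of these points. All domains $V'$ below are taken with closure disjoint from this cycle, so that their pullbacks lie in $\mC$.

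\begin{definition}
Let $V\Subset V'$ be simply connected domains and let $N\ge1$. A pullback $Y$ of $V$, of order $n$, is \emph{controlled} if the pullback $Y'\supset Y$ of $V'$ of the same order is simply connected and $g^n:Y'\to V'$ has degree at most $N$.
\end{definition}

The following distortion estimates are standard.

\begin{lemma}\label{L:distortion}
There are $\kappa,C>0$, depending only on $V,V',N$, such that every controlled pullback $Y$ of order $n$ satisfies:
\begin{enumerate}[\normalfont(i)]
\item $\dist(Y,\partial Y')\ge\kappa\diam Y$;
\item $|(g^n)'|\le C/\diam Y$ within distance $\frac\kappa2\diam Y$ of $Y$.
\end{enumerate}
If $V$ meets $J$, then also $\mu(Y)\ge c\,(\diam Y)^t$ for all controlled $Y$ in a given bounded set, where $c>0$ is independent of $Y$.
\end{lemma}

\begin{proof}
In terms of Riemann maps, $g^n:Y'\to V'$ is a Blaschke product of degree at most $N$, and $V$ lies in a disk $\{|w|\le s\}$ with $s<1$. At each point of $Y$, some factor has modulus at most $s^{1/N}$. So the connected set $Y$ is covered by $N$ hyperbolic disks of bounded radius, and (i) follows from Koebe's theorem. Cauchy's estimate then gives (ii). Finally, (ii) and \eqref{eq:conformal} give $0<\mu(V)\le C'\mu(Y)/(\diam Y)^t$.
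\end{proof}

The next lemma contains all that we need to know about regular points. Notice that it assumes nothing about the recurrence of the critical points.

\begin{lemma}\label{L:regular}
A regular point $y$ has arbitrarily small neighborhoods $V\Subset V'$ such that, for a suitable $N$:
\begin{enumerate}[\normalfont(i)]
\item every point whose orbit meets $V$ lies in a controlled pullback;
\item every point whose orbit accumulates at $y$ lies in controlled pullbacks of arbitrarily large order.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\notin P(g)$, take disks about $y$ disjoint from $P(g)$, and $N=1$.

Suppose that $y$ is nice, and let $V_0$ be a neighborhood as in Definition~\ref{D:regular}, contained in a linearization disk. If two pullbacks of $V_0$ meet, and have orders $n\le n'$, then the second is contained in the first. For otherwise $n<n'$ and $g^{n'-n}(\partial V_0)$ would meet $V_0$. We call this the nesting property.

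Choose $k$ so that the pullback of $V_0$ of order $k$ containing $y$ is relatively compact in $V_0$. Let $V_i$ be the pullback of order $ik$ containing $y$. These domains shrink to $y$, and $g^k:V_{i+1}\to V_i$ is conformal. Take any $a$ so large that every critical orbit meeting $V_a$ also meets $V_{a+1}$, and set $V':=V_a$ and $V:=V_{a+1}$.

(i) Let $m\ge0$ be the first time at which the orbit of $z$ enters $V$. Let $Y'$ be the pullback of $V'$ of order $m$ containing $z$. Suppose that $g^j(Y')$ contains a critical point $c$, where $j<m$. The orbit of $c$ meets $V'$, so it enters $V$ at some first time $l$. Let $Z$ be the pullback of $V$ of order $l$ containing $c$. As pullbacks of $V_0$, the sets $g^j(Y')$ and $Z$ have orders $m-j+ak$ and $l+(a+1)k$. If $m-j\ge l+k$, then $g^j(Y')\subset Z$ by nesting. This gives $g^{j+l}(z)\in V$ with $j+l<m$, which is impossible. So $m-j<l+k$. Only a bounded number of steps can therefore be critical, and the degree of $g^m$ on $Y'$ is at most a constant $N_1$.

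(ii) Suppose that the orbit of $x$ accumulates at $y$, and let $i>a$. Let $m$ be the first time at which this orbit enters $V_i$, and let $X$ be the pullback of $V_i$ of order $m$ containing $x$. The sets $X,g(X),\dots,g^m(X)$ are pairwise disjoint, since otherwise nesting would produce an earlier entry. So each critical point lies in at most one of them. With $n:=m+(i-a)k$, the map $g^n:X\to V'$ thus has degree at most a constant $N_0$ depending only on $\deg g$.

Now apply the proof of (i) to $z:=g^n(x)$. The resulting pullback $Y'$ meets $V'$ and so, by nesting, is contained in it. Hence the component of $g^{-n}(Y')$ containing $x$ lies in $X$, and it is mapped onto $V'$ with degree at most $N_0N_1$. This gives a controlled pullback containing $x$, with $N:=N_0N_1$, of order at least $(i-a)k$. As $i$ is arbitrary, the proof is complete.
\end{proof}

\section{Density of the support}\label{S:density}

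The aim of this section is the following estimate.

\begin{proposition}\label{P:density}
Let $K$ be a compact subset of the Fatou set that meets no rotation domain and contains no attracting periodic point. Suppose that each component meeting $K$ is mapped by some $g^n$ onto a component having one of the chosen regular points on its boundary. Put $\Sigma:=\bigcup_{n\ge0}g^{-n}(K)$. Then, for every $x\in J$ outside a set of Hausdorff dimension at most $t$, there is $\varepsilon>0$ such that
\[
|\Sigma\cap D(x,r)|=O(r^{2+\varepsilon})\qquad(r\to0).
\]
\end{proposition}

Let $\mathcal E$ consist of $\infty$, the backward orbits of the chosen regular points, and all $x\in J$ such that
\[
\limsup_{r\to0}r^{-s}\mu(D(x,r))=\infty\quad\text{for every }s>t.
\]
The usual covering argument \cite[Proposition~4.9]{Fa} gives $\dimH(\mathcal E)\le t$. We need two lemmas.

\begin{lemma}\label{L:area}
Let $x\in J\setminus\mathcal E$, and let $y$ be one of the chosen regular points. There are $\varepsilon>0$ and a neighborhood $V$ of $y$ such that $G:=\bigcup_{n\ge0}g^{-n}(V)$ satisfies $|G\cap D(x,r)|=O(r^{2+\varepsilon})$.
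\end{lemma}

\begin{lemma}\label{L:transfer}
Let $G$ be an open set, with $g^{-1}(G)\subset G$, that meets every Fatou component meeting $K$. There is $C$ such that
\[
|\Sigma\cap D(x,r)|\le C\,|G\cap D(x,Cr)|\qquad(x\in J\cap\mC,\ r>0).
\]
\end{lemma}

To deduce Proposition~\ref{P:density}, fix $x\in J\setminus\mathcal E$ and take the union of the finitely many sets $G$ supplied by Lemma~\ref{L:area}. By the hypothesis on $K$, Lemma~\ref{L:transfer} applies to this union.

\begin{proof}[Proof of Lemma~\ref{L:area}]
Choose $\varepsilon>0$ such that $\mu(D(x,r))=O(r^{t+\varepsilon})$.

We first show that the orbit of $x$ does not accumulate at $y$. If it did, then by Lemma~\ref{L:regular} the point $x$ would lie in controlled pullbacks $Y_j$ of orders $n_j\to\infty$, for some $V'$ not containing $J$. Put $r_j:=\diam Y_j$. Since $g^{n_j}$ maps $D(x,\kappa r_j)$ into $V'$, we have $r_j\to0$. But $\mu(D(x,2r_j))\ge c\,r_j^t$ by Lemma~\ref{L:distortion}, a contradiction.

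The orbit of $x$ does not contain $y$ either. We may therefore choose $V\Subset V'$ in Lemma~\ref{L:regular} so that this orbit avoids $V'$. Then $G$ is covered by controlled pullbacks $Y$, and $x\notin Y'$ for each of them. If $Y$ meets $D(x,r)$, it follows from Lemma~\ref{L:distortion} that $\diam Y\le r/\kappa$.

Surround each such $Y$ by a disk centered in $Y$ of radius $2\diam Y$. By the $5r$-covering lemma, there is a disjoint subfamily of these disks whose fivefold enlargements cover $G\cap D(x,r)$. Sum over the corresponding sets $Y$, which are disjoint, and use $t\le2$. For small $r$ we obtain
\[
\begin{aligned}
|G\cap D(x,r)|&\le C\sum(\diam Y)^2\le C'r^{2-t}\sum(\diam Y)^t\\
&\le C''r^{2-t}\mu\bigl(D(x,C''r)\bigr)=O(r^{2+\varepsilon}).
\end{aligned}
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:transfer}]
Let $\zeta\in K$, and let $U$ be the Fatou component containing $\zeta$. As $U$ is not a rotation domain, $P(g)$ can accumulate in $U$ only at an attracting periodic point. Join $\zeta$ to a point $w\in G\cap U$ by an arc which, apart from $\zeta$, avoids $P(g)$ and all attracting periodic points. Thickening the arc, we obtain simply connected domains $V\Subset V'\Subset U$ with $\zeta,w\in V$ and $V'\cap P(g)\subset\{\zeta\}$.

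Every pullback of $V'$ is then simply connected, and its degree is the local degree of $g^n$ at a preimage of $\zeta$. An orbit ending at $\zeta$ passes through each critical point at most once, since $\zeta$ is not a superattracting periodic point. So the degrees are bounded, and all pullbacks of $V$ are controlled, for a suitable $N$.

Let $z\in D(x,r)$ lie in a pullback $Y$ of $V$ of order $n$, and put $\delta:=\diam Y$. As $Y'$ lies in the Fatou set, we have $\kappa\delta\le r$. The set $Y$ contains a point $w'$ with $g^n(w')=w$. By Lemma~\ref{L:distortion}(ii), there is a constant $c\in(0,1)$ such that $g^n$ maps $D(w',c\delta)$ into $G$. Consequently
\[
|G\cap D(z,2\delta)|\ge\pi c^2\delta^2 .
\]
The $5r$-covering lemma, applied to the disks $D(z,2\delta)$, gives the required estimate with $\bigcup_ng^{-n}(V)$ in place of $\Sigma$. Finitely many domains $V$ cover $K$, so the result follows.
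\end{proof}

\section{Hausdorff dimension}\label{S:hausdorff}

We now prove Theorem~\ref{T:rational}. Quasiconformal maps preserve null sets. So, if $|J_0|>0$, then $\dimH(J_\lambda)=2$ for all $\lambda$, and we may take $d=2$. Assume from now on that $|J_0|=0$.

Fix $\lambda_1\in\mD$. Choose an iterate $g$ of $f_0$ that fixes all periodic Fatou components. Choose a regular point on the boundary of each periodic active component, and arrange, by a further iteration, that the conventions of Section~\ref{S:regular} hold for these points. Let $H,K_0,K$ be given by Proposition~\ref{P:extension}. The set $K$ meets finitely many components, all of them active. For each of these that is eventually mapped onto a rotation domain, choose also a boundary point outside $P(g)=P(f_0)$. Proposition~\ref{P:density} now applies to $K$.

Let $B$ be the set of $x\in J_0\cap\mC$ at which its conclusion holds. The dilatation $\mu_H$ vanishes almost everywhere outside $K_0\cup\Sigma$, and $K_0$ is at a positive distance from $J_0$. Summing over dyadic annuli, we get
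\[
\int_{D(x,1)}\frac{|\mu_H(z)|}{|z-x|^2}\,dA(z)<\infty\qquad(x\in B).
\]
By the Teichm\"uller--Wittich--Belinskii theorem \cite[Chapter~V, \S7]{LV}, this condition implies that $H$ has a finite non-zero complex derivative at $x$, in local coordinates. This proves the last assertion of Theorem~\ref{T:rational}.

It follows that $H(B)$ is a countable union of sets on which $H^{-1}$ is Lipschitz. Therefore $\dimH(B)\le\dimH(J_{\lambda_1})$, and so
\[
\dimH(J_0)\le\max\{\dimh(f_0),\dimH(J_{\lambda_1})\}.
\]
Composing the family with an automorphism of $\mD$, we may replace $0$ by any $\lambda\in\mD$. Taking the infimum over $\lambda_1$, we obtain
\[
\dimH(J_\lambda)\le\max\{\dimh(f_\lambda),d\},\qquad\text{where }d:=\inf_{\lambda_1\in\mD}\dimH(J_{\lambda_1}).
\]
The reverse inequality is obvious, so \eqref{eq:main} holds.

By Lemma~\ref{L:hyp}, the function $1/\dimH(J_\lambda)=\min\{1/\dimh(f_\lambda),1/d\}$ is inf-harmonic. Hence $\log\dimH(J_\lambda)$ is continuous and is a supremum of functions $-\log u$ with $u$ positive and harmonic. It is thus subharmonic, and so is its exponential. The proof of Theorem~\ref{T:rational} is complete.

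\section{Polynomials}\label{S:poly}

A polynomial has no Herman rings. Under the hypothesis of Theorem~\ref{T:main}, which is independent of $\lambda$ by stability, condition (ii) of Definition~\ref{D:admissible} is therefore vacuous. Condition (i), and with it Theorem~\ref{T:main}, is a consequence of the next result.

\begin{proposition}\label{P:poly}
Let $U$ be a periodic Fatou component of a polynomial. Suppose either that $U$ is bounded and is attracting or parabolic, or that $U$ is unbounded and the Julia set is disconnected. Then $\partial U$ contains a nice periodic point.
\end{proposition}

Given an iterate $g$ and a closed set $\Gamma\subset\mC$, call the components of $\mC\setminus g^{-n}(\Gamma)$ the \emph{pieces of depth} $n$.

\begin{lemma}\label{L:puzzle}
For $U$ as in Proposition~\ref{P:poly}, there exist an iterate $g$ with $g(U)=U$, a closed set $\Gamma$ and a finite set $Q\subset\Gamma$ such that:
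\begin{enumerate}[\normalfont(i)]
\item $\Gamma$ is connected, contains the exterior of a disk, and satisfies $g(\Gamma)\subset\Gamma$;
\item every point of $\Gamma\setminus Q$ is eventually mapped into the interior of $\Gamma$;
\item each point of $Q$ lies in the closure of at most two pieces of each depth;
\item the number of pieces of depth $n$ containing a periodic point of $\partial U$ is unbounded as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_\infty:=\{|z|\ge R\}$, with $R$ so large that the polynomial maps this set into its interior. If $U$ is unbounded, take $\Gamma:=\Gamma_\infty$ and $Q:=\emptyset$. Then (iv) holds because the filled Julia set has infinitely many components and periodic points are dense in $\partial U$, which is the Julia set.

Suppose that $U$ is bounded. By a theorem of Roesch and Yin \cite{RoY}, it is a Jordan domain. The return map on $\overline U$ is thus conjugate to a Blaschke product, and on $\partial U$ it is topologically conjugate to $z\mapsto z^m$ for some $m\ge2$. Choose distinct periodic points $q_1,q_2\in\partial U$ that are repelling both for the polynomial and for the Blaschke product.

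A repelling periodic point in a non-degenerate component of the filled Julia set is the landing point of a periodic external ray. This is due to Douady in the connected case \cite[\S18]{Mi}, and to Levin and Przytycki \cite{LP} in general, when the ray may be non-smooth. Choose such rays $R_1,R_2$ landing at $q_1,q_2$, and an iterate $g$ fixing $U$, both points and both rays. Linearizing the Blaschke product, we also find short arcs $\gamma_i\subset U$ landing at $q_i$ with $g(\gamma_i)\supset\gamma_i$.

Let $O\subset U$ be a small invariant disk about the attracting fixed point, or a petal at the parabolic fixed point $q_0$. We choose it to be a Jordan domain such that $g$ maps $\overline O\cap U$ into $O$, and $\overline O\setminus U$ is empty or $\{q_0\}$. Let $Q$ consist of $q_1,q_2$ and, in the parabolic case, $q_0$. Define
\[
\Gamma:=\Gamma_\infty\cup\overline O\cup\bigcup_{i=1,2}\Bigl(R_i\cup\{q_i\}\cup\bigcup_{n\ge0}g^n(\gamma_i)\Bigr).
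\]
This set is closed, since a fundamental segment of $\gamma_i$ is eventually mapped into $O$. Properties (i) and (ii) are clear. Near $q_1$ and $q_2$, the set $\Gamma$ consists of two arcs, and near $q_0$ it coincides with $\overline O$. As $g^n$ is a local homeomorphism fixing these points, (iii) follows.

Finally, $\Gamma$ separates the two arcs of $\partial U\setminus\{q_1,q_2\}$. Each of these arcs has distinct fixed endpoints, so its image covers $\partial U$. Every itinerary of length $n$ with respect to the two arcs is therefore realized by an open arc, hence by a periodic point outside $Q$. Different itineraries give different pieces of depth $n$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:poly}]
By (i), the pieces are bounded and simply connected, their pullbacks are pieces, and $g^j(\partial V)\cap V=\emptyset$ for every piece $V$ and every $j\ge1$. So it suffices to find a repelling periodic point of $\partial U$ that lies in arbitrarily small pieces.

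For a periodic point $p\in\partial U\setminus\Gamma$, let $V^n(p)$ be the piece of depth $n$ containing $p$, and call the sequence $(V^n(p))$ its \emph{nest}. By (iv), there are infinitely many nests. Since $g(V^{n+1}(p))=V^n(g(p))$, the map $g$ permutes them in finite cycles. Call a nest \emph{exceptional} if some critical point lies in all its pieces, or some point of $Q$ lies in the closures of all its pieces. By (iii), only finitely many nests are exceptional. Choose $p$, of period $k$ say, such that no nest in its cycle is exceptional.

Then $g^k:V^{n+k}(p)\to V^n(p)$ is conformal for all large $n$. Fix such an $n$, and put $Z:=\bigcap_j\overline{V^j(p)}$. Suppose that $z\in Z\cap\partial V^n(p)$, so that $g^n(z)\in\Gamma$. If $g^n(z)\in Q$, then the nest of $g^n(p)$ is exceptional, which is not the case. Otherwise, by (ii), $z$ is interior to $g^{-j}(\Gamma)$ for some $j$, which contradicts $z\in Z$.

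Thus $Z\subset V^n(p)$, and so $V^{n+jk}(p)\Subset V^n(p)$ for some $j$. By Schwarz's lemma, $p$ is repelling and its pieces shrink to it.
\end{proof}

\section{Concluding remarks}\label{S:conclusion}

Theorem~\ref{T:main} shows that the dimension function of \cite{RY}, which has a strict maximum, cannot come from the Julia sets considered here. It also shows that, if $\dimH(J_\lambda)>\dimh(f_\lambda)$ at some parameter, then the Hausdorff dimension there is the smallest in the whole family. The constant $d$ cannot be dropped, since there are quadratic polynomials with Julia set of positive area and hyperbolic dimension less than~$2$ \cite{AL2}.

Condition (i) of Definition~\ref{D:admissible} is weak. Say that $f$ is \emph{backward stable} at $p$ if the spherical diameters of the pullbacks of a disk about $p$ tend uniformly to zero with its radius. The construction of \cite{Ri} gives the following criterion.

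\begin{lemma}\label{L:stable}
A repelling periodic point at which $f$ is backward stable is nice.
\end{lemma}

\begin{proof}
Choose an iterate $g$ and a local coordinate in which $p=0$ and $g(z)=\tau z$ for $|z|<2$, with $|\tau|\ge2$. Write $D_\delta:=\{|z|<\delta\}$. For small $\delta$, each pullback of $D_{2\delta}$ lies in a small disk containing at most one critical value. By induction, all pullbacks of simply connected subdomains of $D_{2\delta}$ are then simply connected.

Let $Y$ be a pullback of $D_{2\delta}$, of order $m\ge1$, containing a point $z$ with $\delta\le|z|\le2\delta$. Let $j$ be the least integer with $|\tau^jz|\ge1$. Then $m>j$. If $\delta$ is small, the pullback $g^j(Y)$ has diameter less than $1/4$ in our coordinate, and so $\diam Y<|z|/4\le\delta/2$.

Let $W_n$ be the component of $\bigcup_{i\le n}g^{-i}(D_\delta)$ containing $D_\delta$. We claim that $W_n\subset D_{2\delta}$. Assume this for $n$, and join a point of $W_{n+1}\setminus D_\delta$ to $\partial D_\delta$ by a path $X\subset W_{n+1}\setminus D_\delta$. If $m\ge1$ is least such that $g^m(X)$ meets $D_\delta$, then $g^m(X)\subset W_n\subset D_{2\delta}$. So $\diam X<\delta/2$, and the claim follows.

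Let $V$ be obtained from $W:=\bigcup_nW_n$ by filling in its holes. Suppose that $z\in\partial V$ and $g^m(z)\in V$ for some $m\ge1$. Then $g^m(z)$ lies in a Jordan domain whose boundary is in $W$. The pullback $Y\ni z$ of this domain meets $W$ and has diameter less than $\delta/2$. Its boundary is connected, meets $W$, and lies in $\bigcup_ig^{-i}(D_\delta)$, so it is contained in $W$. Hence $Y\subset V$, contradicting $z\in\partial V$.
\end{proof}

We have not settled the problem for all stable families. We know of no rational map violating condition (i) of Definition~\ref{D:admissible}, but we cannot prove that there is none. Condition (ii) does fail if a Herman ring, or a Siegel disk that captures a critical orbit, coexists with a critical orbit dense in the Julia set. Whether \eqref{eq:main} holds in these remaining cases is left open.

\end{document}
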